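\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RPQ}{\mathsf{RPQ}}
\newcommand{\TRPQ}{\mathsf{2RPQ}}
\newcommand{\RTP}{\mathsf{RTP}}
\newcommand{\RQ}{\mathsf{RQ}}
\newcommand{\UCQ}{\mathsf{UCQ}}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\semi}{\mathrm{sp}}
\newcommand{\non}{{\sim}}
\newcommand{\tup}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Homomorphism Preservation for Regular Path Queries\\ and Regular Tree Patterns}
\author{Claude}
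\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By Rossman's theorem, a first-order query that is preserved under homomorphisms between finite structures is equivalent to a union of conjunctive queries. We prove that this remains true in the presence of recursive navigation.

A first-order formula whose atoms are regular path queries is preserved under homomorphisms between finite graphs if and only if it is equivalent, on finite graphs, to a union of conjunctive regular path queries. The corresponding statement holds for two-way path queries, for regular tree patterns and for regular queries. If the atoms are arbitrary Regular XPath expressions, with nested negation and intersection, every preserved formula is equivalent to a regular query, that is, to an existential positive formula of the transitive closure logic $\FO^*$. Over all graphs, finite or infinite, the regular queries are exactly the preserved formulas of full $\FO^*$.

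The proofs remove one layer of negation at a time by gluing gadgets to a graph. For formulas without Kleene star they give a short proof of Rossman's theorem for graphs.
\end{abstract}

\section{Introduction}

Languages for navigating trees and graphs usually have two layers. The lower layer consists of path expressions, built from edge labels and tests by composition, union and Kleene star. The upper layer combines their answers. If it offers only conjunction, disjunction and existential quantification, the result is a \emph{pattern language}. Examples are unions of conjunctive regular path queries \cite{cdlv}, conjunctions of conditional or regular tree patterns \cite{fhms}, and regular queries \cite{rrv}. If it offers all of first-order logic, the result is an abstraction of the navigational part of SQL/PGQ and GQL \cite{glpr}. Containment is decidable for these pattern languages, and it is undecidable already for first-order logic alone.

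It is therefore natural to ask which queries can be written as patterns. Benedikt, Fan and Kuper \cite{bfk} identified unions of tree patterns with a positive fragment of first-order logic. Facchini, Hirai, Marx and Sherkhonov \cite{fhms} did the same for conditional tree patterns. They also asked how such patterns relate to first-order logic and to the positive part of $\FO^*$, the extension of first-order logic by the transitive closure of formulas with two free variables. These characterizations are syntactic, and they concern trees.

In this paper we give a semantic characterization, over graphs. Every pattern is preserved under homomorphisms. We show that this one property separates the patterns from the other first-order queries. For queries without recursion this is the homomorphism preservation theorem in the finite, a long-standing problem settled by Rossman \cite{ros08}.

\subsection*{Main results}

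Let $L$ be one of the following path languages: one-way regular path queries, two-way regular path queries, regular tree patterns, or binary regular queries. Write $\FO(L)$ for first-order logic with atoms from $L$, and $\UCQ(L)$ for the unions of conjunctive queries with such atoms. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{A formula of $\FO(L)$ is preserved under homomorphisms between finite graphs if and only if it is equivalent on finite graphs to a query in $\UCQ(L)$.}
\end{quote}
The theorem covers every path language that is generated by a set of conjunctive operations together with union and star. It also allows negated labels and negated positive tests inside the paths of the given formula.

We prove two extensions. The first allows negation in tests to be nested arbitrarily, so that the atoms include all of Regular XPath with intersection. A formula that is preserved on finite graphs is then equivalent on finite graphs to a regular query (Theorem~\ref{thm:nested}). The second concerns all graphs, finite or infinite. There the preserved formulas of full $\FO^*$ are exactly the regular queries (Theorem~\ref{thm:all}). We do not settle the case of full $\FO^*$ on finite graphs.

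\subsection*{Organization}

The rest of this section compares our setting with the first-order one, gives a motivating example and discusses related work. Section~\ref{sec:prelim} defines the languages. Section~\ref{sec:ext} contains the gadget construction, and Section~\ref{sec:pres} derives the preservation theorems from it. Section~\ref{sec:concl} lists open questions.

\subsection*{Comparing the first-order and the navigational case}

The two cases differ in the following respects.
\begin{description}
\item[Admissible structures] One can regard path atoms as new relation symbols. But a formula is then known to be preserved only between structures in which these symbols have their intended meaning, and Rossman's theorem does not apply.
\item[Minimal models] A preserved first-order sentence has finitely many models, one of which maps to any other model. The query $\exists x\,a^+(x,x)$ has no such basis. It does not even have a finite model that is minimal in the homomorphism order, since every directed cycle lies strictly above the cycle of twice its length.
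\item[Witnesses] A conjunctive query has witnesses of bounded size. A path atom does not.
\end{description}
Both cases share a basic freedom. We may glue a gadget to a graph $A$ whenever the gadget can be folded back into $A$, because no preserved formula notices the change.

We use this freedom as follows. In one round, we glue gadgets to all tuples of $A$ of bounded length. Each new node is described by the tuple that carries it, called its \emph{support}. In the extended graph, the truth of an innermost existential subformula depends only on positive properties of the supports of its arguments. The outer quantifiers become quantifiers over supports. So one layer of negation disappears, and we repeat.

This seems circular, since a witness may have to be attached to several supports at once, and would then need a longer support itself. The circle is broken by a bound on the number of support nodes that a witness has to touch. The bound depends only on the formula, even though the witness may be arbitrarily large.

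\subsection*{Motivation}

Preservation under homomorphisms is the condition under which a query can be evaluated naively on an incomplete database with open-world semantics \cite{gls}. It also holds for every Datalog query. A formula can have this property for reasons that are not visible in its syntax.

\begin{exa}
Let $a$-edges record delegation of rights, and let $p$ label administrators. Call an administrator \emph{final} if every administrator to whom it delegates, directly or indirectly, delegates back to it. The users who can reach a final administrator are selected by
\[
\phi(x)=\exists y\,\bigl(a^*(x,y)\wedge p(y)\wedge\forall z\,(a^*(y,z)\wedge p(z)\to a^*(z,y))\bigr).
\]
On finite graphs $\phi$ is equivalent to the pattern $\exists y\,(a^*(x,y)\wedge p(y))$. On infinite graphs it is not even preserved: it holds in a single $p$-node and fails on an infinite directed path of $p$-nodes. So a theorem about finite graphs cannot be proved by passing to infinite saturated ones.
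\end{exa}

A preservation theorem also reduces inexpressibility proofs for $\FO(L)$ to inexpressibility proofs for patterns. Example~\ref{ex:comb} illustrates this with a conditional tree pattern.

\subsection{Related Work}

The closest result is Rossman's theorem \cite{ros08}. The idea of enlarging a structure by pieces that fold back into it comes from his proof. Rossman later gave proofs based on circuit lower bounds \cite{ros17} and on the Cai--F\"urer--Immerman construction \cite{ros25}. His proofs also bound the quantifier rank of the positive formula, which we do not attempt. Atserias, Dawar and Kolaitis \cite{adk} proved preservation for first-order logic on classes of sparse structures. Ajtai and Gurevich \cite{ag} showed that a first-order definable Datalog query is a union of conjunctive queries.

For logics with recursion, Feder and Vardi \cite{fv} showed that negated atoms and inequalities can be eliminated from preserved Datalog queries. That result does not involve quantifier alternation. For least fixed-point logic, preservation fails: Dawar and Kreutzer \cite{dk} found a preserved query that is not in Datalog. Monadic second-order logic also defines preserved queries outside Datalog, see \cite{bkr}. To our knowledge, no homomorphism preservation theorem was known for first-order logic over regular path atoms or for $\FO^*$.

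The logic $\FO^*$ was related to Regular XPath by ten Cate \cite{tc}. On graphs, regular tree patterns are known as nested regular expressions \cite{pag}, and versions with negation are studied in \cite{lmv,ffp}. Expansions, and the cutting of paths at a small set of nodes, are standard tools in the study of containment \cite{cdlv,rrv,fm}. We also use the composition method for monadic second-order logic \cite{mak,ce}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Fix finite sets of node labels and edge labels. A \emph{graph} is a nonempty set of nodes with a unary relation for each node label and a binary relation for each edge label. Graphs may be infinite unless we say otherwise. A \emph{homomorphism} is a function between graphs that preserves all these relations. A formula $\phi(\bar x)$ is \emph{preserved} on a class of graphs if $A\models\phi(\bar a)$ implies $B\models\phi(h\bar a)$ for every homomorphism $h:A\to B$ between members of the class.

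A graph $N$ \emph{retracts} onto $A$ if $A$ is an induced subgraph of $N$ and some homomorphism $N\to A$ is the identity on $A$. A preserved formula then has the same truth value in $A$ and $N$ on tuples from $A$.

A \emph{pointed graph} is a graph with a tuple of nodes, its \emph{terminals}. To \emph{glue} a pointed graph $K$ to a graph $X$ at a tuple $\bar a$, take their disjoint union and identify the $i$-th terminal with $a_i$. We say that $K$ \emph{maps to} $(X,\bar a)$ if some homomorphism $K\to X$ sends the terminals to $\bar a$.

\subsection{Path expressions and patterns}

A \emph{shape} $\gamma$ consists of a finite set of variables, two distinguished variables $\mathit{in}$ and $\mathit{out}$, which may coincide, and a list $(u_1,v_1),\dots,(u_n,v_n)$ of pairs of variables. It acts on binary relations $R_1,\dots,R_n$ by
\[
\gamma(R_1,\dots,R_n)=\{(h(\mathit{in}),h(\mathit{out})) : (h(u_i),h(v_i))\in R_i\text{ for all }i\},
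\]
where $h$ ranges over assignments of nodes to the variables. The identity $\varepsilon$, composition $R;S$, converse $R^-$, intersection $R\cap S$ and the test $?\tup{R}=\{(u,u):\exists v\,R(u,v)\}$ are all given by shapes.

\begin{defi}[Path language]
Let $\mathcal S$ be a set of shapes that contains identity and composition. The \emph{path language} generated by $\mathcal S$ consists of the expressions
\[
\alpha::=\emptyset\mid a\mid\ ?p\mid\alpha\cup\alpha\mid\alpha^*\mid\gamma(\alpha,\dots,\alpha),
\]
where $a$ is an edge label, $p$ is a node label and $\gamma\in\mathcal S$. Here $?p$ denotes the identity relation on the $p$-nodes, and $^*$ is reflexive transitive closure.
\end{defi}

Identity and composition generate the regular path queries $\RPQ$. Adding converse gives $\TRPQ$. Adding tests as well gives the regular tree patterns $\RTP$, which include the conditional tree patterns of \cite{fhms}. The set of all shapes generates $\RQ$.

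Let $L$ be a path language. The logic $\FO(L)$ is first-order logic with atoms $\alpha(x,y)$ for $\alpha\in L$. Equality is the atom $\varepsilon(x,y)$. A \emph{pattern} is a formula
\[
\pi(\bar x)=\exists\bar y\,\bigl(\alpha_1(u_1,v_1)\wedge\dots\wedge\alpha_n(u_n,v_n)\bigr)
\]
with $n\geq0$ and at least one variable. A \emph{positive query} is a finite disjunction of patterns, and $\UCQ(L)$ is the set of positive queries over $L$. Positive queries are preserved on all graphs.

The logic $\FO^*$ extends first-order logic by the reflexive transitive closure of formulas with at most two free variables. Its existential positive part has the same expressive power as $\UCQ(\RQ)$. These are the \emph{regular queries}.

\subsubsection*{Negation inside paths}

\begin{defi}[Semipositive]
A \emph{constraint} is a formula $\neg\nu(\bar t)$, where $\nu$ is a pattern over $L$. The language $L^{\semi}$ of \emph{semipositive expressions} is generated like $L$, except that each use of a shape may carry finitely many constraints on its variables. The assignment $h$ must then also satisfy these constraints. A \emph{semipositive pattern} is an existentially quantified conjunction of constraints and of atoms over $L^{\semi}$.
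\end{defi}

Erasing all constraints turns a semipositive expression into an expression of $L$.

Write $\non\alpha$ for the test $\{(u,u):\neg\exists v\,\alpha(u,v)\}$. For $\alpha\in L$ this is the identity shape with one constraint, so it is semipositive. Negated labels are a special case. Let $\RQ^{\sim}$ be the extension of $\RQ$ in which $\sim$ may be applied to any expression. It contains Regular XPath with negation and intersection. The \emph{negation depth} of an expression is the nesting depth of $\sim$. Expressions of depth at most one are semipositive.

\subsection{Expansions and types}

The \emph{expansions} of an expression of $L$ are finite graphs with two terminals, defined by induction.
\begin{itemize}
\item The expression $\emptyset$ has none. The expansion of $a$ is a single $a$-edge. The expansion of $?p$ is a single $p$-node, which serves as both terminals.
\item The expansions of $\alpha\cup\beta$ are those of $\alpha$ and those of $\beta$.
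\item An expansion of $\gamma(\alpha_1,\dots,\alpha_n)$ is obtained from the edgeless graph on the variables of $\gamma$ by gluing an expansion of $\alpha_i$ at $(u_i,v_i)$ for each $i$.
\item The expansions of $\alpha^*$ are those of $\varepsilon$, $\alpha$, $\alpha;\alpha$, and so on.
\end{itemize}
Expansions of a pattern are defined as for shapes, with the free variables as terminals.

For a semipositive pattern, the same construction gives an \emph{annotated expansion} $(K,T)$. Here $K$ is an expansion of the pattern with its constraints erased. The finite set $T$ records the constraints met during the construction, instantiated with the corresponding nodes of $K$. The next fact follows from the definitions by induction.

\begin{fact}\label{fact:exp}
A semipositive pattern $\theta$ holds of $\bar a$ in $N$ if and only if there are an annotated expansion $(K,T)$ of $\theta$ and a homomorphism $K\to N$ that sends the terminals to $\bar a$ and makes all constraints in $T$ true in $N$.
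\end{fact}

Every formula in this paper can be translated into monadic second-order logic ($\MSO$). Its \emph{rank} is the quantifier rank of a fixed such translation. The \emph{$r$-type} of a pointed graph is the set of $\MSO$ formulas of quantifier rank at most $r$ that hold of its terminals. We use the following standard consequences of the Ehrenfeucht--Fra\"iss\'e game for $\MSO$ \cite{mak,ce}.

\begin{fact}\label{fact:mso}\hfill
\begin{enumerate}
\item[(i)] For a fixed number of terminals there are finitely many $r$-types.
\item[(ii)] Let a graph be obtained by gluing a family of pointed graphs to $X$. Replacing each member of the family by one of the same $r$-type does not affect formulas of rank at most $r$ with parameters in $X$. The members may also carry marked nodes, which count towards their types and may then be used as parameters.
\item[(iii)] If $K$ and $K'$ have the same $r$-type and $k\leq r$ nodes are marked in $K$, then $k$ nodes can be marked in $K'$ so that the results have the same $(r-k)$-type.
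\end{enumerate}
\end{fact}

\begin{prop}\label{prop:typed}
For every pattern $\pi$ over $L$ and every $r$-type $\tau$ there is a query $\pi_\tau\in\UCQ(L)$ such that $A\models\pi_\tau(\bar a)$ if and only if some expansion of $\pi$ of type $\tau$ maps to $(A,\bar a)$.
\end{prop}

\begin{proof}
For every $\alpha\in L$ and every type $\tau$ we construct $\alpha_\tau\in L$ whose expansions are the expansions of $\alpha$ of type $\tau$. For $\emptyset$, $a$ and $?p$ we take the expression itself or $\emptyset$. The case of union is clear.

By Fact~\ref{fact:mso}(ii), the type of an expansion of $\gamma(\alpha_1,\dots,\alpha_n)$ is determined by the types $\tau_1,\dots,\tau_n$ of the glued parts. Take the union of the expressions $\gamma((\alpha_1)_{\tau_1},\dots,(\alpha_n)_{\tau_n})$ over all tuples of types that yield $\tau$.

In particular, the types of graphs with two terminals form a finite monoid under composition. So the sequences of types with product $\tau$ form a regular language. To obtain $(\alpha^*)_\tau$, take a regular expression for this language and substitute $\alpha_{\tau'}$ for each letter $\tau'$.

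Patterns are treated like shapes, and Fact~\ref{fact:exp} gives the statement.
\end{proof}

\section{Extensions}\label{sec:ext}

Throughout this section $L$ is a fixed path language and $\Theta$ is a finite set of semipositive patterns over $L$. We first show that only boundedly many facts about the outside of a set of nodes matter at a time. We then construct gadgets that supply these facts.

\subsection{Cutting witnesses}

Let $\Sigma$ be the set of subexpressions of the expressions in the atoms of $\Theta$. We do not look inside constraints when forming $\Sigma$, and every expression counts as a subexpression of itself.

Let $N$ be a graph and $W$ a set of its nodes. A \emph{fact} is a statement about nodes of $N$ that is true in $N$ and is either an atom $\alpha(u,v)$ with $\alpha\in\Sigma$, or an instance $\neg\nu(\bar t)$ of a constraint that occurs anywhere in $\Theta$. A fact is \emph{inner} if all its nodes lie in $W$. It is \emph{outward} if it is one of the following:
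\begin{itemize}
\item an atom with both nodes outside $W$;
\item a \emph{crossing edge}, that is, an atom $a(u,v)$ where $a$ is an edge label and exactly one of $u,v$ lies in $W$;
\item a constraint with at least one node outside $W$.
\end{itemize}
A function into a graph $M$ \emph{preserves} a fact if the fact is true in $M$ of the images of its nodes. A set $F$ of facts \emph{entails} a fact if every function from $N$ to any graph that preserves $F$ also preserves that fact.

\begin{lem}\label{lem:cut}
For every $\alpha\in\Sigma$ there is a number $c(\alpha)$, independent of $N$ and $W$, such that every fact $\alpha(u,v)$ is entailed by at most $c(\alpha)$ facts. Each of these is outward, or an inner constraint, or an inner atom over a subexpression of $\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. If $u$ and $v$ are both in $W$ or both outside $W$, take the fact itself. So assume that they lie on different sides. Then $\alpha$ is neither $\emptyset$ nor $?p$. If $\alpha$ is an edge label, the fact is a crossing edge. If $\alpha$ is a union, apply the induction hypothesis to a disjunct that holds.

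If $\alpha=\gamma(\alpha_1,\dots,\alpha_n)$, choose a witnessing assignment. Apply the induction hypothesis to its $n$ atoms, and add the instances of the constraints that $\gamma$ carries. Every constraint is inner or outward.

If $\alpha=\beta^*$, a witnessing chain has consecutive nodes $u',v'$ with $u'$ on the side of $u$ and $v'$ on the side of $v$. The facts $\beta^*(u,u')$, $\beta(u',v')$ and $\beta^*(v',v)$ entail $\beta^*(u,v)$. One of the two starred facts is inner and the other is outward. Apply the induction hypothesis to $\beta(u',v')$.
\end{proof}

\begin{prop}\label{prop:glue}
There is a number $m$, depending only on $\Theta$, with the following property. Let $N,N'$ be graphs, let $W$ be a set of nodes of $N$, and let $\iota:W\to N'$ be a function such that
\begin{enumerate}
\item[(a)] $\iota$ preserves edges, node labels and inner constraints;
\item[(b)] for every set $F$ of at most $m$ outward facts, $\iota$ extends to a function $N\to N'$ that preserves $F$.
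\end{enumerate}
Then $N\models\theta(\bar w)$ implies $N'\models\theta(\iota\bar w)$, for all $\theta\in\Theta$ and all tuples $\bar w$ from $W$.
\end{prop}

\begin{proof}
Let $n\geq3$ bound the number of atoms and constraints in each pattern of $\Theta$ and in each use of a shape in $\Sigma$. Let $m=nc$, where $c\geq1$ bounds all numbers $c(\alpha)$. Call $\beta\in\Sigma$ \emph{good} if $\iota$ preserves all inner atoms over all subexpressions of $\beta$. We first observe:
\begin{quote}
$(*)$\quad Let $P$ be a set of at most $n$ facts in which every atom is outward or has a good expression. Then $\iota$ extends to a function that preserves $P$.
\end{quote}
Indeed, replace each atom of $P$ that is not outward by the facts from Lemma~\ref{lem:cut}. The inner facts in the resulting set are preserved by $\iota$, by goodness and (a). There are at most $m$ outward facts, and (b) applies to them.

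We now show by induction that every $\alpha\in\Sigma$ is good. Let $\alpha(u,v)$ be an inner fact. Labels are covered by (a), and union is immediate. For a shape, apply $(*)$ to the atoms and constraints of a witnessing assignment.

For $\alpha=\beta^*$, split a witnessing chain at its nodes in $W$. Consider the segment between two consecutive such nodes $w$ and $w'$. If it is a single step, then $\iota$ preserves $\beta(w,w')$. Otherwise there are $u',v'\notin W$ with
\[
\beta(w,u'),\qquad\beta^*(u',v'),\qquad\beta(v',w').
\]
The middle fact is outward and $\beta$ is good, so $(*)$ gives $N'\models\beta^*(\iota w,\iota w')$. Joining the segments gives $N'\models\beta^*(\iota u,\iota v)$.

Finally, apply $(*)$ to the atoms and constraints of an assignment that witnesses $\theta(\bar w)$.
\end{proof}

A nonempty set $F$ of outward facts can be read as a formula $\chi_F$. Take the conjunction of $F$, regard its nodes as variables, and quantify existentially those outside $W$. Condition (b) says that $\chi_F$ holds in $N'$ of the $\iota$-images of its parameters. Up to renaming there are only finitely many formulas $\chi_F$ with $|F|\leq m$, however $N$ and $W$ are chosen.

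Say that two graphs \emph{share $W$ with boundary $Z$} if $Z\subseteq W$, both graphs contain $W$ and induce the same labels and edges on it, and in both graphs every edge between $W$ and its complement has an end in $Z$.

\begin{cor}\label{cor:transfer}
For every finite set $\Phi$ of patterns over $L$ there is a finite set $\Psi$ of patterns over $L$ with the following property. If two graphs share $W$ with boundary $Z$ and agree on $\Psi$ for all tuples from $Z$, then they agree on $\Phi$ for all tuples from $W$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:glue} with $\Phi$ in place of $\Theta$, and let $\Psi$ consist of the formulas $\chi_F$ with $|F|\leq m$. There are no constraints. So each $\chi_F$ is a pattern whose parameters are ends of crossing edges and hence lie in $Z$. Thus the identity on $W$ satisfies (a) and (b) in both directions.
\end{proof}

Note that $\Psi$ does not depend on the size of $Z$.

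\subsection{Extension schemes}

\begin{defi}[Scheme]
A \emph{scheme} $\G$ is a finite list of pairs $(K_i,g_i)$. Each $K_i$ is a finite pointed graph whose terminals are distinct, carry no labels, and have no edges among them. Each $g_i$ is a positive query, the \emph{guard}, with one free variable for each terminal.

For a graph $A$, the graph $\G(A)$ is obtained by gluing a fresh copy of $K_i$ at $\bar a$, for every $i$ and every $\bar a$ with $A\models g_i(\bar a)$. These copies are the \emph{gadgets}.
\end{defi}

If $A$ is finite, so is $\G(A)$. A node of $A$ has \emph{sort} $o$ and is its own \emph{support}. The copy of a non-terminal node $w$ of $K_i$ in the gadget at $\bar a$ has sort $(i,w)$ and support $\bar a$. There are finitely many sorts, and a node is determined by its sort and support. We write $g_\sigma$ for the guard of the sort $\sigma$, where $g_o$ is always true.

An \emph{$r$-variant} of $\G(A)$ is obtained by replacing each gadget by a finite pointed graph of the same $r$-type. By Fact~\ref{fact:mso}(ii), all $r$-variants agree on formulas of rank at most $r$ with parameters in $A$. A variant is \emph{faithful} if each of its gadgets maps to $(A,\bar a)$, where $\bar a$ is the tuple at which the gadget is glued. A faithful variant retracts onto $A$.

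The next theorem is the technical core of the paper.

\begin{thm}\label{thm:scheme}
For every $r_0$ there are $r\geq r_0$ and a scheme $\G$ with guards in $\UCQ(L)$ such that the following hold.
\begin{enumerate}
\item[(i)] For every graph $A$, the graph $\G(A)$ has a faithful $r$-variant.
\item[(ii)] For every $\theta\in\Theta$ and every tuple $\bar\sigma$ of sorts there is a Boolean combination $\theta^{\bar\sigma}$ of queries in $\UCQ(L)$ such that
\[
\G(A)\models\theta(\bar x)\iff A\models\theta^{\bar\sigma}(\bar a)
\]
for every graph $A$ and all nodes $\bar x$ of $\G(A)$ with sorts $\bar\sigma$ and concatenated supports $\bar a$.
\item[(iii)] If every member of $\Theta$ has exactly one free variable, then every $K_i$ has exactly one terminal.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The scheme.} Let $k$ bound the number of free variables in members of $\Theta$, and let $m$ be given by Proposition~\ref{prop:glue}. Let $\Phi$ be the set of patterns $\nu$ in the constraints of $\Theta$, and let $\Psi$ be given by Corollary~\ref{cor:transfer}. Choose $r\geq r_0$ such that $r-k$ bounds the ranks of the members of $\Theta$ and $\Psi$, and of all formulas $\chi_F$ with $|F|\leq m$.

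The \emph{stub} of $\chi_F$ is the pattern obtained by erasing all constraints, including those inside expressions, and dropping the free variables that no longer occur. A free variable of a stub occurs only in edge atoms whose other variable is bound. So in each expansion of a stub the terminals are distinct, unlabeled and not joined by edges. Under the hypothesis of (iii) we use only the stubs with at most one free variable, and we add an unused free variable to those that have none.

For every stub $\pi$ and every $r$-type $\tau$ of an expansion of $\pi$, choose one such expansion $K_{\pi,\tau}$. Put the pair $(K_{\pi,\tau},\pi_\tau)$ into the list $k+1$ times, where $\pi_\tau$ is the query from Proposition~\ref{prop:typed}. This defines $\G$. Statement (iii) is clear, and (i) follows from the meaning of $\pi_\tau$.

\medskip
\emph{Reduction of (ii) to a transfer statement.} Fix $\theta$ and $\bar\sigma$. Take the guards, the members of $\Psi$, and the atomic formulas for equality, edges and node labels. Substitute the variables for $\bar a$ into these formulas in all possible ways, and call the resulting finite set $\Psi^*$. We prove the following.
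\begin{quote}
Let $\bar x$ in $\G(A)$ and $\bar y$ in $\G(B)$ have sorts $\bar\sigma$. Suppose that their supports satisfy the same members of $\Psi^*$ in $A$ and in $B$. If $\G(A)\models\theta(\bar x)$, then $\G(B)\models\theta(\bar y)$.
\end{quote}
This suffices, since $\theta^{\bar\sigma}$ can then be the disjunction of the complete $\Psi^*$-descriptions of the supports of all tuples of sorts $\bar\sigma$ that satisfy $\theta$.

The two supports satisfy the same atomic formulas. So we may assume that they are equal, and that they form a set $Z$ on which $A$ and $B$ induce the same labels and edges. Call a gadget \emph{occupied} if one of its non-terminal nodes belongs to $\bar x$, respectively $\bar y$. There are at most $k$ occupied gadgets. They correspond one to one in $\G(A)$ and $\G(B)$, together with the positions of $\bar x$ and $\bar y$ in them.

\medskip
\emph{Two graphs that share the occupied gadgets.} Let $N$ be a faithful $r$-variant of $\G(A)$. By Fact~\ref{fact:mso}(iii), we can move the nodes of $\bar x$ from each occupied gadget into its replacement so that the $(r-k)$-type of the marked gadget stays the same. Let $\bar x'$ be the resulting tuple in $N$. Let $N'$ be the variant of $\G(B)$ in which each occupied gadget is replaced by the corresponding gadget of $N$. By Fact~\ref{fact:mso}(ii),
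\[
N\models\theta(\bar x'),\qquad\text{and}\qquad N'\models\theta(\bar x')\iff\G(B)\models\theta(\bar y).
\]
Let $W$ consist of $Z$ and the nodes of the occupied gadgets of $N$. Then $N$ and $N'$ share $W$ with boundary $Z$. It remains to check conditions (a) and (b) of Proposition~\ref{prop:glue} for the identity function from $W$ to $N'$. We use the following observation.
\begin{quote}
$(\dagger)$\quad Every $r$-variant of $\G(B)$ agrees with every graph that retracts onto $A$ on $\Psi$, for all tuples from $Z$.
\end{quote}
Indeed, such a variant agrees on $\Psi$ with a faithful variant, and hence with $B$. On tuples from $Z$, the graph $B$ agrees with $A$. And $A$ agrees with every graph that retracts onto it.

\medskip
\emph{Condition (a).} Edges and node labels on $W$ are the same in $N$ and $N'$. By $(\dagger)$ and Corollary~\ref{cor:transfer}, the two graphs agree on $\Phi$ over $W$. So inner constraints are preserved.

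\medskip
\emph{Condition (b).} Let $F$ be a nonempty set of at most $m$ outward facts of $N$, and let $U$ be the set of its nodes outside $W$. Let $\pi$ be the stub of $\chi_F$. Its free variables stand for a tuple $\bar z$ of nodes in $Z$. Under the hypothesis of (iii) the set $Z$ has one element, so $\pi$ is among the stubs used, and we let $\bar z$ be that element.

Apply Fact~\ref{fact:exp} to the conjunction of the atoms in $F$, with $\bar z$ and all of $U$ as parameters. We obtain an annotated expansion $(K,T)$ and a homomorphism $h:K\to N$ that makes $T$ true. For each $u\in U$, the graph $K$ has a node $\hat u$ with $h(\hat u)=u$. From now on we keep only the terminals for $\bar z$, so that $K$ is an expansion of $\pi$. Let $\tau$ be its $r$-type.

Since $N$ retracts onto $A$, the graph $K$ maps to $(A,\bar z)$. Hence $\pi_\tau(\bar z)$ holds in $A$, and so it holds in $B$. Therefore $\G(B)$ has at least $k+1$ gadgets $K_{\pi,\tau}$ at $\bar z$, and one of them is not occupied. Let $N'_K$ be obtained from $N'$ by replacing that gadget by $K$. Let $N_K$ be obtained by gluing $K$ to $N$ at $\bar z$.

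The identity on $N$, together with $h$, is a retraction from $N_K$ onto $N$. So a constraint holds in $N_K$ whenever its image holds in $N$. Thus all constraints in $T$ hold in $N_K$, and so do the constraints in $F$ with each $u\in U$ replaced by $\hat u$.

The graphs $N_K$ and $N'_K$ share $W\cup K$ with boundary $Z$. The first retracts onto $A$, and the second is an $r$-variant of $\G(B)$. By $(\dagger)$ and Corollary~\ref{cor:transfer}, they agree on $\Phi$ over $W\cup K$. So the same constraints hold in $N'_K$. By Fact~\ref{fact:exp}, the atoms of $F$ then hold in $N'_K$ as well, with $\hat u$ in place of $u$. Hence $\chi_F$ holds in $N'_K$.

The parameters of $\chi_F$ lie in $W$, and its rank is at most $r$. By Fact~\ref{fact:mso}(ii) we may put $K_{\pi,\tau}$ back in place of $K$. Thus $\chi_F$ holds in $N'$, which is condition (b).
\end{proof}

\section{Preservation}\label{sec:pres}

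\subsection{Finite graphs}

Call $\phi$ \emph{retract-invariant} if it has the same truth value in $A$ and $N$, on tuples from $A$, whenever a finite graph $N$ retracts onto $A$. Every formula that is preserved on finite graphs is retract-invariant.

Let $\G$ be given by Theorem~\ref{thm:scheme}. The translation $\theta\mapsto\theta^{\bar\sigma}$ extends to all formulas that are built from members of $\Theta$ by Boolean connectives and existential quantifiers. It commutes with the connectives, and
\begin{equation}\label{eq:tr}
(\exists y\,\chi)^{\bar\sigma}=\bigvee_{\rho}\exists\bar z\,\bigl(g_\rho(\bar z)\wedge\chi^{\bar\sigma\rho}\bigr),
\end{equation}
where $\rho$ ranges over the sorts and $\bar z$ stands for the support of $y$. The equivalence in Theorem~\ref{thm:scheme}(ii) carries over by induction. Let $\phi^{\G}$ be the translation of $\phi$ in which all free variables have sort $o$.

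\begin{lem}\label{lem:same}
If $\phi$ is retract-invariant and $r_0$ is at least its rank, then $\phi$ and $\phi^{\G}$ are equivalent on finite graphs.
\end{lem}

\begin{proof}
Let $A$ be finite, and let $N$ be a faithful $r$-variant of $\G(A)$. Then $N$ is finite and retracts onto $A$. So
\[
A\models\phi(\bar a)\iff N\models\phi(\bar a)\iff\G(A)\models\phi(\bar a)\iff A\models\phi^{\G}(\bar a).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:bool}
Every retract-invariant formula of $\FO(L^{\semi})$ is equivalent on finite graphs to a Boolean combination of queries in $\UCQ(L)$.
\end{thm}

\begin{proof}
Let $\B_0$ be the set of Boolean combinations of queries in $\UCQ(L)$. Let $\B_{j+1}$ be the set of Boolean combinations of formulas $\exists\bar y\,\chi$, where $\chi\in\B_j$ and $\bar y$ may be empty.

First apply Lemma~\ref{lem:same} with $\Theta$ the set of atoms of $\phi$. This replaces $\phi$ by an equivalent formula that belongs to some $\B_j$. The new formula is again retract-invariant.

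Now let $\phi\in\B_{j+1}$ be retract-invariant. Its innermost blocks have the form $\exists\bar y\,\chi$ with $\chi\in\B_0$. By putting $\chi$ in disjunctive normal form, we write each such block as a disjunction of semipositive patterns. Let $\Theta$ be the set of these patterns. The translation sends each innermost block into $\B_0$. By \eqref{eq:tr}, it turns each of the other blocks into a disjunction of single blocks, with guards from $\B_0$. Hence $\phi^{\G}$ can be written as a formula in $\B_j$, and it is equivalent to $\phi$ by Lemma~\ref{lem:same}. After finitely many steps we reach $\B_0$.
\end{proof}

\begin{prop}\label{prop:pos}
Let $\phi$ be a Boolean combination of queries in $\UCQ(L)$. If $\phi$ is preserved on finite graphs, then it is equivalent on finite graphs to a query in $\UCQ(L)$. The same holds with all graphs in place of finite graphs.
\end{prop}

\begin{proof}
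Write $\phi(\bar x)$ as a Boolean combination of patterns $\nu_1,\dots,\nu_n$, and let $r$ be its rank. For $I\subseteq\{1,\dots,n\}$, let $\pi_I(\bar x)$ be a pattern that expresses the conjunction of the $\nu_i$ with $i\in I$. Let $\psi$ be the disjunction of all queries $(\pi_I)_\tau$, where $\tau$ is the $r$-type of an expansion of $\pi_I$ that satisfies $\phi$.

If $A\models\psi(\bar a)$, then an expansion of such a type maps to $(A,\bar a)$. It is finite and satisfies $\phi$. By preservation, $A\models\phi(\bar a)$.

Conversely, let $A\models\phi(\bar a)$, and let $I=\{i:A\models\nu_i(\bar a)\}$. Some expansion $K$ of $\pi_I$ maps to $(A,\bar a)$. It satisfies $\nu_i$ for $i\in I$. It satisfies no other $\nu_i$, because patterns are preserved. Hence $K$ satisfies $\phi$, and $A\models\psi(\bar a)$.
\end{proof}

Since positive queries are preserved, Theorem~\ref{thm:bool} and Proposition~\ref{prop:pos} give our main result.

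\begin{thm}\label{thm:main}
Let $L$ be a path language. A formula of $\FO(L^{\semi})$, and in particular of $\FO(L)$, is preserved under homomorphisms between finite graphs if and only if it is equivalent on finite graphs to a query in $\UCQ(L)$.
\end{thm}

\begin{rem}
No step of the proof introduces a Kleene star unless one is already present. So for plain first-order formulas we obtain a union of conjunctive queries, which is Rossman's theorem for graphs.
\end{rem}

Datalog queries are preserved, so we also obtain a navigational version of the Ajtai--Gurevich theorem.

\begin{cor}
On finite graphs, a Datalog query is definable in $\FO(\TRPQ)$ if and only if it is equivalent to a union of conjunctive two-way regular path queries. The corresponding statement holds for every path language.
\end{cor}

\begin{exa}\label{ex:comb}
Consider the following query, where $\downarrow$ is an edge label: some $\downarrow$-path leads from $x$ to a $p$-node, and all its intermediate nodes have a $q$-child. This is a conditional tree pattern. On trees it is first-order definable from the child and descendant relations \cite{fhms}. We show that on finite graphs it is not definable in $\FO(\TRPQ)$.

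Otherwise, by Theorem~\ref{thm:main}, it is equivalent to some $\psi\in\UCQ(\TRPQ)$. Let $C_n$ be the path $v_0,\dots,v_n$ in which $v_n$ is labeled $p$ and each $v_i$ with $0<i<n$ has an additional leaf child labeled $q$. Some expansion $K$ of a pattern in $\psi$ maps to $(C_n,v_0)$. The graph $K$ satisfies the query, and its witnessing path is mapped onto $v_0,\dots,v_n$. So $K$ has $n-1$ nodes with at least three neighbors each. But in an expansion of a pattern over $\TRPQ$, only the nodes that represent variables can have more than two neighbors. This is a contradiction for large $n$.
\end{exa}

\subsection{Nested negation}

Nested negation in tests is removed with gadgets that have a single terminal. Supports are then single nodes, so paths through $\G(A)$ can be followed inside $A$.

\begin{thm}\label{thm:nested}
A formula of $\FO(\RQ^{\sim})$ is preserved under homomorphisms between finite graphs if and only if it is equivalent on finite graphs to a regular query.
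\end{thm}

\begin{proof}
Let $\phi$ be preserved on finite graphs, and let $d$ be the largest negation depth of its atoms. If $d\leq1$, Theorem~\ref{thm:main} applies. For $d\geq2$ we construct an equivalent formula of depth at most $d-1$.

Let $\Theta$ consist of the formulas $\exists y\,\beta(x,y)$ such that $\non\beta$ occurs in $\phi$ and $\beta$ has depth at most one. Apply Theorem~\ref{thm:scheme} with $L=\RQ$ and with $r_0$ the rank of $\phi$. By part (iii), every support is a single node. All shapes are available, so each positive query $g$ with one free variable can be written as a test $?g\in\RQ$. A Boolean combination of such queries can be written as a test of negation depth at most one.

For every subexpression $\alpha$ of an atom of $\phi$, and all sorts $\sigma,\rho$, we define an expression $\alpha^{\sigma\rho}$. It holds of $(u,v)$ in $A$ if and only if $\G(A)$ has nodes of sorts $\sigma,\rho$ and supports $u,v$ that are related by $\alpha$.
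\begin{itemize}
\item For an edge label $a$, let $a^{oo}=a$. For other sorts, let $a^{\sigma\rho}={?g_i}$ if $\sigma$ and $\rho$ name nodes of the same entry $K_i$ with an $a$-edge from the first to the second. Here $o$ names the terminal. In all remaining cases, let $a^{\sigma\rho}=\emptyset$.
\item Let $(?p)^{oo}={?p}$. Let $(?p)^{\sigma\sigma}={?g_\sigma}$ if $\sigma$ names a non-terminal node labeled $p$. The remaining cases are $\emptyset$.
\item The translation commutes with $\emptyset$ and with union.
\item For a shape, take the union over all assignments of sorts to its variables that give $\sigma$ to $\mathit{in}$ and $\rho$ to $\mathit{out}$. In each case, translate the arguments accordingly, and add at each variable a loop that tests the guard of its sort.
\item For $\beta^*$, consider the finite automaton whose states are the sorts and whose transitions are labeled by the translations of $\beta$. Take a regular expression for its paths from $\sigma$ to $\rho$, and prefix it with $?g_\sigma$.
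\item Let $(\non\beta)^{\sigma\rho}=\emptyset$ for $\sigma\neq\rho$. If $\beta$ has depth at most one, let $(\non\beta)^{\sigma\sigma}$ test $g_\sigma\wedge\neg\theta^\sigma$, where $\theta=\exists y\,\beta(x,y)$ and $\theta^\sigma$ comes from Theorem~\ref{thm:scheme}(ii). Otherwise, let $(\non\beta)^{\sigma\sigma}={?g_\sigma};\non\bigcup_\rho\beta^{\sigma\rho}$.
\end{itemize}
Correctness is immediate by induction. The same induction shows that an expression of depth $e$ is translated into expressions of depth at most $\max(1,e-1)$.

Translate the atoms of $\phi$ in this way and its quantifiers by \eqref{eq:tr}. The result has depth at most $d-1$. It is equivalent to $\phi$ on finite graphs by the proof of Lemma~\ref{lem:same}.
\end{proof}

\subsection{Arbitrary graphs}

If infinite graphs are allowed, schemes can be applied infinitely often. Supports then disappear from the translation, and all of $\FO^*$ can be treated.

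\begin{thm}\label{thm:all}
A formula of $\FO^*$ is preserved under homomorphisms between arbitrary graphs if and only if it is equivalent on all graphs to a regular query.
\end{thm}

\begin{proof}
Let $L=\RQ$. For every semipositive pattern $\theta$, apply Theorem~\ref{thm:scheme} to $\{\theta\}$ with $r_0$ the rank of $\theta$. Let $\G_\theta$ be the resulting scheme, and let $\theta'$ be the translation of $\theta$ in which all sorts are $o$. Fix a sequence $\theta_0,\theta_1,\dots$ in which every semipositive pattern occurs infinitely often. Given a graph $A$, let $A_0=A$, and let $A_{n+1}$ be a faithful variant of $\G_{\theta_n}(A_n)$ as in part (i) of that theorem. Let $A_\omega$ be the union of this chain.

The graph $A_\omega$ retracts onto every $A_n$. So positive queries, and hence constraints, have the same truth value in $A_n$ and $A_\omega$ on tuples from $A_n$. Annotated expansions are finite. By Fact~\ref{fact:exp}, a semipositive pattern $\theta$ therefore has the same truth value at $\bar a$ in $A_\omega$ as in all $A_n$ with $n$ large enough. Choose such an $n$ with $\theta_n=\theta$. Then
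\[
A_\omega\models\theta(\bar a)\iff A_{n+1}\models\theta(\bar a)\iff A_n\models\theta'(\bar a)\iff A_\omega\models\theta'(\bar a).
\]

It follows by induction that every formula $\phi$ of $\FO^*$ is equivalent, on all graphs of the form $A_\omega$, to a Boolean combination $\phi'$ of regular queries. Indeed, let $\chi$ be such a Boolean combination. Then $\exists y\,\chi$ is a disjunction of semipositive patterns. If $\chi$ has at most two free variables, it is a union of shapes with constraints, so its reflexive transitive closure is a semipositive expression. In both cases the displayed equivalence applies.

If $\phi$ is preserved, then for tuples $\bar a$ from $A$,
\[
A\models\phi(\bar a)\iff A_\omega\models\phi(\bar a)\iff A_\omega\models\phi'(\bar a)\iff A\models\phi'(\bar a).
\]
Proposition~\ref{prop:pos} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

On finite graphs, unions of conjunctive regular path queries are exactly the first-order queries over regular path atoms that are preserved under homomorphisms. Regular tree patterns and regular queries admit the same characterization. The proof rests on two properties of path expressions: their expansions can be sorted by finitely many types, and their witnesses can be cut at boundedly many nodes. Several questions remain.

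Does Theorem~\ref{thm:all} hold on finite graphs? If an arbitrary formula stands under a transitive closure, our translation produces a transitive closure over supports, and hence over tuples. A chain of tuples can have some coordinates inside $W$ and others outside for unboundedly many steps, so the proof of Lemma~\ref{lem:cut} breaks down.

How large must the positive query be? Each round of our translation costs at least an exponential. Is there an analogue of the equi-rank theorem of \cite{ros25}, for instance a good bound on the number of variables in the resulting patterns?

Finally, gadgets with several terminals do not preserve treeness. Our results therefore do not answer the characterization questions of \cite{fhms} over trees. For which classes of finite graphs does Theorem~\ref{thm:main} remain true when both preservation and equivalence are restricted to the class?

\end{document}
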